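\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.2cm,bottom=3.2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\spt}{spt}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
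\newtheorem{Remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Area of intrinsic graphs without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an area formula for the spherical and the Hausdorff measure of every intrinsic Lipschitz graph in a homogeneous group. No differentiability is assumed, and the Jacobian is a minimum over all blow-ups. For differentiable graphs we obtain the formula of Corni and Magnani without continuity of the differential, and we express its Jacobian by partial derivatives. We also prove a converse: an intrinsic Lipschitz graph that satisfies a formula of the latter type, for a suitable finite set of distances, is intrinsically differentiable almost everywhere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical area formula for a Lipschitz graph rests on Rademacher's theorem, which allows one to compare the graph with its tangent planes. In homogeneous groups the role of Lipschitz surfaces is played by the intrinsic Lipschitz graphs of Franchi, Serapioni and Serra Cassano, \cite{FSSC06,FS16}. Rademacher's theorem holds for them in several important cases, \cite{FMS14,AM21,Vit22}, but Julia, Nicolussi Golo and Vittone constructed intrinsic Lipschitz graphs that are nowhere differentiable, \cite{JNGV21}. In this paper we compute the measure of all intrinsic Lipschitz graphs, and we determine which of them obey an area formula of the usual kind.

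Let $(\W,\V)$ be a couple of complementary subgroups of a homogeneous group $\G$, which carries a homogeneous distance $d$ and a Euclidean norm $|\cdot|$. Let $m$ and $M$ be the topological and the Hausdorff dimension of $\W$, and let $\cL=\cH^m_{|\cdot|}$ be the Lebesgue measure of $\W$. For a Borel set $A\subset\W$ and a Borel map $\phi:A\to\V$ we write
\[
\Phi(w)=w\phi(w),\qquad \Sigma=\Phi(A).
\]
We treat two measures at once. In the \emph{spherical case}, $\cF_d$ is the family of closed balls with positive radius, and $r(E)$ is the radius of $E$. In the \emph{Hausdorff case}, $\cF_d$ is the family of compact sets with positive diameter, and $r(E)=\diam(E)/2$. Carath\'eodory's construction with the gauge $r(E)^M$ on $\cF_d$ gives a measure $\cM_d$, which is the spherical measure $\cS^M$ or the Hausdorff measure $\cH^M$, respectively. All our theorems hold in both cases. For a homogeneous subgroup $\T$ of topological dimension $n$ we set
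\[
\gamma_d(\T)=\sup\big\{\cH^n_{|\cdot|}(\T\cap E):E\in\cF_d,\ r(E)\le1\big\}.
\]
In the spherical case this is the spherical factor $\beta_d(\T)$ of \cite{CM}.

Corni and Magnani, \cite[Theorem 1.2]{CM}, proved in the spherical case that
\begin{equation}\label{eq:CM}
\int_{\Phi^{-1}(B)}J\Phi(w)\,d\cL(w)=\int_B\gamma_d(\T_x)\,d\cM_d(x)
\end{equation}
for all Borel sets $B\subset\Sigma$, provided that $A$ is open and $\phi$ is everywhere intrinsically differentiable with continuous differential. Here $\T_{\Phi(w)}$ is the graph of the differential $d\phi_w$, and the intrinsic Jacobian $J\Phi(w)$ is the factor by which the graph map of $d\phi_w$ multiplies $\cH^m_{|\cdot|}$. Two earlier formulas hold in Carnot groups, with an implicit area factor. The one of \cite[Theorem 1.1]{JNGV22} concerns $\cS^M$ and $\cH^M$ on $C^1_H$ graphs over a normal subgroup. The one of Antonelli and Merlo, \cite[Theorem 1.3]{AM22}, concerns the centered Hausdorff measure on intrinsic Lipschitz graphs that are differentiable almost everywhere. All these results require tangent subgroups, and it is observed in \cite{AM22} that the examples of \cite{JNGV21} obstruct an extension to arbitrary intrinsic Lipschitz graphs.

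We replace the tangent subgroup by the whole family of blow-ups. Let $\phi_{w,r}$ be the map whose graph is $\delta_{1/r}(\Phi(w)^{-1}\Sigma)$. Let $\Tan(\phi,w)$ be the set of continuous maps $\psi:\W\to\V$ that are limits in measure of $\phi_{w,r_k}$ for some $r_k\to0$. With each such map we associate the best constant in the upper Ahlfors estimate for its graph,
\begin{equation}\label{eq:b}
b_d(\psi)=\sup_{E\in\cF_d}\frac{\cL(\{\eta\in\W:\eta\psi(\eta)\in E\})}{r(E)^M}.
\end{equation}
We call $\phi$ \emph{countably intrinsic Lipschitz} if $A$ is the union of countably many sets on which $\phi$ is intrinsic Lipschitz and of a set $Z$ with $\cS^M(\Phi(Z))=0$. This class contains all intrinsic Lipschitz maps and all everywhere intrinsically differentiable maps (Proposition~\ref{p:decomp}).

\begin{teo}[Area formula]\label{t:area}
Let $\phi:A\to\V$ be countably intrinsic Lipschitz. For a.e.\ $w\in A$ the set $\Tan(\phi,w)$ is a nonempty family of intrinsic Lipschitz maps, and the minimum
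\[
J_d\Phi(w)=\min_{\psi\in\Tan(\phi,w)}\frac1{b_d(\psi)}\in(0,+\infty)
\]
exists. The function $J_d\Phi$ is measurable, and for every Borel set $B\subset\Sigma$
\begin{equation}\label{eq:area}
\cM_d(B)=\int_{\Phi^{-1}(B)}J_d\Phi(w)\,d\cL(w).
\end{equation}
\end{teo}

In Section~\ref{s:ex} we use \eqref{eq:area} to find the exact spherical measure of a nowhere differentiable graph in $\mathbb H^1\times\R$. Its area element is $2/9$, while that of each of its blow-ups is $1/4$. Thus the area of a graph cannot be recovered by taking a minimum or an average of the areas of its blow-ups.

For differentiable maps, \eqref{eq:area} reduces to \eqref{eq:CM}. Let $e_1,\dots,e_m$ be an orthonormal basis of $\W$, with $e_i$ in the layer $V_{s_i}$ of $\G$. We denote by $\partial_i^\phi\phi(w)$ the component of $d\phi_w(e_i)$ in the same layer $V_{s_i}$. At an interior point of differentiability, this is the ordinary derivative at $t=0$ of the $V_{s_i}$-component of $\phi_{w,1}(te_i)$. We say that $\phi$ satisfies \emph{condition} (N) if $\cS^M(\Phi(Z))=0$ whenever $Z\subset A$ and $\cL(Z)=0$.

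\begin{teo}[Differentiable graphs]\label{t:diff}
Let $\phi:A\to\V$ be intrinsically differentiable, or approximately intrinsically differentiable, at each point of the Borel set $A$. Then \eqref{eq:CM} holds for all Borel sets $B\subset\Sigma$, and
\begin{equation}\label{eq:J}
J\Phi(w)=\big|\big(e_1+\partial^\phi_1\phi(w)\big)\wedge\dots\wedge\big(e_m+\partial^\phi_m\phi(w)\big)\big|.
\end{equation}
The same is true if the differentiability holds almost everywhere and $\phi$ satisfies {\rm(N)}.
\end{teo}

Condition (N) is necessary for \eqref{eq:CM}, since $\gamma_d>0$. A representation of $J\Phi$ by partial derivatives is obtained in \cite{CM} when $\V$ is horizontal and orthogonal to $\W$, and is left open there in general.

One may ask whether \eqref{eq:CM} could survive for nondifferentiable graphs, with some weak notion of tangent subgroup and of Jacobian. Our third result shows that no such notions exist.

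\begin{teo}[Converse of the area formula]\label{t:conv}
For every $L>0$ there is a finite set $\cD_L$ of homogeneous distances on $\G$ such that, for every intrinsic $L$-Lipschitz map $\phi:A\to\V$, the following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is intrinsically differentiable at a.e.\ point of $A$.
\item[(ii)] There are a measurable function $\omega:A\to(0,+\infty)$ and homogeneous subgroups $\T_x$, $x\in\Sigma$, such that for each $d\in\cD_L$ the function $x\mapsto\gamma_d(\T_x)$ is measurable and
\[
\int_{\Phi^{-1}(B)}\omega\,d\cL=\int_B\gamma_d(\T_x)\,d\cM_d(x)\quad\text{for all Borel sets }B\subset\Sigma.
\]
\end{itemize}
In this case $\omega(w)=J\Phi(w)$ and $\T_{\Phi(w)}$ is the graph of $d\phi_w$, for a.e.\ $w\in A$.

The same statement holds for countably intrinsic Lipschitz maps, with approximate intrinsic differentiability in {\rm(i)} and all homogeneous distances in {\rm(ii)}.
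\end{teo}

Nothing is assumed in (ii) about the dimension or the position of $\T_x$. It follows that a formula of the type \eqref{eq:CM} holds for all distances and all intrinsic Lipschitz maps from $\W$ to $\V$ if and only if Rademacher's theorem holds for these maps. The Lipschitz assumption in Theorem~\ref{t:conv} cannot be dropped, even in $\R^2$ (Proposition~\ref{p:ex2}).

The proof of Theorem~\ref{t:area} follows the scheme of \cite{CM}: an upper blow-up theorem is combined with the measure-theoretic area formula of \cite{Mag15,LM22}. We differentiate $\Phi_\sharp\cL$ itself, so that no continuity of a Jacobian is needed. Our density lemma is a variant of the Vitali theorem for projected balls in \cite{AM22}, and we use density points as in the theory of tangent measures, \cite{Pre87,Mat05}.

The main work is in Theorem~\ref{t:conv}. By a linear change of variables we make the group almost commutative and the graph almost flat. Then sheared boxes become unit balls of homogeneous distances. A shear changes $b_d(\psi)$ at first order in the height of $\psi$, while the group law only contributes at higher order. This forces the normalized height to be constant. The unsheared boxes are of the same type as the distance $d_\infty$ of \cite{FSSC03}. Specially chosen distances were used to detect rectifiability, from the different hypothesis of unit Hausdorff density, in \cite{JM23}.

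\section{Basic facts on homogeneous groups}\label{s:groups}

A \emph{homogeneous group} is a graded Lie algebra $\G=V_1\oplus\dots\oplus V_\iota$, with $[V_s,V_t]\subset V_{s+t}$, equipped with the Baker--Campbell--Hausdorff product and with the dilations $\delta_r$, which multiply $V_s$ by $r^s$. We write $x^{(s)}$ for the component of $x$ in $V_s$. Then $x^{-1}=-x$ and
\begin{equation}\label{eq:BCH}
(xy)^{(s)}=x^{(s)}+y^{(s)}+Q_s(x,y),
\end{equation}
where the polynomial $Q_s$ depends only on the components of degree less than $s$, and vanishes for $x=0$ and for $y=0$. We fix a scalar product that makes the layers orthogonal. We set $q=\dim\G$ and $Q=\sum_s s\dim V_s$.

A \emph{homogeneous distance} is a continuous left invariant distance with $d(\delta_rx,\delta_ry)=r\,d(x,y)$. Any two of them are bi-Lipschitz equivalent. We fix one as a reference, with norm $\|\cdot\|$ and closed balls $\B(x,r)$. The closed balls of another distance $d$ are denoted by $\B_d(x,r)$.

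\emph{Homogeneous subgroups} are the graded subalgebras. Two of them, $\W$ and $\V$, are \emph{complementary} if $\W\cap\V=\{0\}$ and $\G=\W\V$. This is equivalent to $\G=\W\oplus\V$: in one direction one counts dimensions, and in the other one solves $x=wv$ layer by layer using \eqref{eq:BCH}. We fix such a couple, with $0<m=\dim\W<q$, and set $M=\sum_s s\dim(\W\cap V_s)$. We write $x=\pi_\W(x)\pi_\V(x)$, and we denote by $P$ the \emph{linear} projection onto $\W$ along $\V$. The layer by layer solution shows that
\begin{equation}\label{eq:proj}
\pi_\W(x)^{(s)}-Px^{(s)}\quad\text{is a polynomial in }x^{(1)},\dots,x^{(s-1)}.
\end{equation}
The projections commute with dilations, hence $\|\pi_\W(x)\|\le C\|x\|$.

We call a polynomial map $F:\W\to\W$ \emph{unipotent} if each $F(w)^{(s)}-w^{(s)}$ depends only on $w^{(1)},\dots,w^{(s-1)}$. Such a map is a diffeomorphism that preserves $\cL$. By \eqref{eq:BCH} and \eqref{eq:proj}, the map $\sigma_x(w)=\pi_\W(xw)$ is unipotent for every $x\in\G$. Since $\pi_\W(xy)=\sigma_x(\pi_\W(y))$, we obtain, as in \cite{FS16},
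\begin{equation}\label{eq:inv}
\cL\big(\pi_\W(x\,\delta_rE)\big)=r^M\cL\big(\pi_\W(E)\big)\qquad\text{for }E\subset\G,\ x\in\G,\ r>0.
\end{equation}
In particular the compact sets $D(x,r)=\pi_\W(\B(x,r))$ have measure $c\,r^M$, with a constant $c>0$. Hence $\pi_\W$ maps $\cS^M$-null sets to $\cL$-null sets.

\section{Intrinsic graphs and their blow-ups}

\subsection{Intrinsic Lipschitz maps and differentiability}
A subset of $\G$ is the graph $\Sigma=\Phi(A)$ of a map $\phi:A\subset\W\to\V$ if and only if it meets each left coset of $\V$ at most once. This property is preserved by left translations and dilations. Hence, for $x=\Phi(w)$, the set $\delta_{1/r}(x^{-1}\Sigma)$ is the graph of a map $\phi_{w,r}:A_{w,r}\to\V$. The map $\phi$ and its domain are always assumed to be Borel, so that $\Sigma$ is a Borel set. The Radon measure
\[
\mu_\phi(E)=\cL(\Phi^{-1}(E))=\cL(\pi_\W(\Sigma\cap E))
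\]
satisfies, by \eqref{eq:inv},
\begin{equation}\label{eq:mu}
\mu_{\phi_{w,r}}(E)=r^{-M}\mu_\phi(x\,\delta_rE),\qquad \mu_\phi(\B(y,r))\le c\,r^M.
\end{equation}
For a continuous $\psi:\W\to\V$, the number $b_d(\psi)=\sup_{E\in\cF_d}\mu_\psi(E)/r(E)^M$ is therefore finite and positive. It does not change if the graph is translated or dilated.

We say that $\phi$ is \emph{intrinsic $L$-Lipschitz} if
\[
\Sigma^{-1}\Sigma\subset K_L=\{y\in\G:\|\pi_\V(y)\|\le L\|\pi_\W(y)\|\}.
\]
The cone $K_L$ is closed and meets $\V$ only at $0$. Thus every set $\Gamma$ with $\Gamma^{-1}\Gamma\subset K_L$ is an intrinsic $L$-Lipschitz graph, and so is its closure. In particular an intrinsic Lipschitz map defined on all of $\W$ is continuous, being locally bounded with closed graph. By compactness, every closed dilation invariant set that meets $\V$ only at $0$ lies in some $K_L$. So the class of intrinsic Lipschitz graphs depends neither on the norm nor on the complement $\W$ of $\V$.

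A map $\ell:\W\to\V$ is \emph{intrinsically linear} if its graph is a homogeneous subgroup. These graphs are exactly the subgroups complementary to $\V$, and they are intrinsic Lipschitz.

\begin{deff}
Maps $\phi_k:A_k\to\V$ \emph{converge in measure} to $\psi:\W\to\V$ if
\[
\cL\big(K\sm\{\eta\in A_k:|\phi_k(\eta)-\psi(\eta)|<\ep\}\big)\to0
\]
for all compact $K\subset\W$ and $\ep>0$. The map $\phi$ is \emph{approximately intrinsically differentiable} at $w$ if $\phi_{w,r}$ converges in measure, as $r\to0$, to an intrinsically linear map $d\phi_w$. It is \emph{intrinsically differentiable} at $w$ if, for some intrinsically linear map $d\phi_w$,
\[
\|d\phi_w(\eta)^{-1}\phi_{w,1}(\eta)\|=o(\|\eta\|)\quad\text{as }\eta\to0,\ \eta\in A_{w,1}.
\]
\end{deff}

The last condition means that $\sup_{K\cap A_{w,r}}|\phi_{w,r}-d\phi_w|\to0$ for all compact $K\subset\W$. If $\phi_k\to\psi$ in measure, then $\mu_{\phi_k}\to\mu_\psi$ weakly. Indeed, for $f\in C_c(\G)$ the functions $1_{A_k}(\eta)f(\eta\phi_k(\eta))$ are uniformly bounded, vanish outside $\pi_\W(\spt f)$, and converge in measure.

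\subsection{Countably intrinsic Lipschitz maps}
Let $U=\{\eta\in\W:\|\eta\|<1\}$. We say that $\phi$ is \emph{pointwise Lipschitz} at $w$ if, for some $L$, we have $\|\phi_{w,1}(\eta)\|\le L\|\eta\|$ for all $\eta\in A_{w,1}$ near $0$. It is \emph{approximately Lipschitz} at $w$ if, for some $L$,
\[
\cL\big(U\sm\{\eta\in A_{w,r}:\|\phi_{w,r}(\eta)\|\le L\}\big)\to0\quad\text{as }r\to0.
\]
These properties follow from differentiability and approximate differentiability, respectively. The next proposition adapts \cite[3.1.8]{Fed}. For the pointwise case in Heisenberg groups see \cite{DMPVZ}.

\begin{prop}\label{p:decomp}
Let $Z\subset A$ satisfy $\cS^M(\Phi(Z))=0$. If $\phi$ is pointwise or approximately Lipschitz at each point of $A\sm Z$, then it is countably intrinsic Lipschitz.
\end{prop}

\begin{proof}
It suffices to cover $\Phi(A\sm Z)$ by countably many sets, in each of which $x^{-1}y$ belongs to a fixed cone whenever $\|x^{-1}y\|$ is below a fixed threshold. One then divides these sets into pieces of small diameter.

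For $n\in\N$, consider the points $\Phi(w)$ such that $\|\phi_{w,1}(\eta)\|\le n\|\eta\|$ for all $\eta\in A_{w,1}$ with $\|\eta\|<1/n$. They form such a set, since $\|\pi_\W(x^{-1}y)\|\le C\|x^{-1}y\|$. This settles the pointwise case.

Now fix $L\in\N$, and put $t=1/(3+3L)$,
\[
U(x,r)=\sigma_x(\delta_rU),\qquad H(x,r)=\pi_\W\big(\Sigma\cap\B(x,(1+L)r)\big).
\]
The function $f(y)=\cL(U(0,t)\cap U(y,t))$ is lower semicontinuous by Fatou's lemma. It is positive on $\V$, where both open sets contain $0$. Hence for some $a>0$ the compact set $\{\|y\|=1,\ f(y)\le2a\}$ misses $\V$, and so it lies in some $K_{L'}$.

If $\phi$ is approximately Lipschitz at $w$ with constant $L$, then $x=\Phi(w)$ belongs to one of the sets
\[
\Sigma_n=\{x\in\Sigma:\cL(U(x,tr)\sm H(x,tr))\le a\,r^M\text{ for }0<r<1/n\}.
\]
Let $x,y\in\Sigma_n$ with $r=\|x^{-1}y\|<1/n$, and suppose $x^{-1}y\notin K_{L'}$. By \eqref{eq:inv} we have $\cL(U(x,tr)\cap U(y,tr))>2a\,r^M$. So there is $u\in H(x,tr)\cap H(y,tr)$. Then $\Phi(u)$ is within distance $r/3$ of both $x$ and $y$, which is impossible.
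\end{proof}

The sets $A_n$ on which a countably intrinsic Lipschitz map is intrinsic Lipschitz can be taken Borel, replacing $A_n$ by $\Phi^{-1}(\overline{\Phi(A_n)})$. They cover almost all of $A$.

\subsection{Density points and blow-ups}
We say that $w\in E$ is a \emph{density point} of a Borel set $E\subset A$ if $\cL(D(\Phi(w),r)\sm E)=o(r^M)$ as $r\to0$. In this case, by \eqref{eq:inv}, the domains $E_{w,r}$ of the maps $(\phi|_E)_{w,r}$ satisfy
\begin{equation}\label{eq:fill}
\cL(K\sm E_{w,r})\to0\quad\text{for every compact }K\subset\W.
\end{equation}
Thus $\phi$ and $\phi|_E$ have the same blow-ups at $w$, along the same sequences.

\begin{lem}\label{l:dens}
If $\phi$ is countably intrinsic Lipschitz, then it satisfies {\rm(N)}, and almost every point of each Borel set $E\subset A$ is a density point of $E$.
\end{lem}

\begin{proof}
We may assume that $\phi$ is intrinsic $L$-Lipschitz. Suppose that $x,y\in\Sigma$ and that $D(x,r)$ meets $D(y,r)$. Then $a^{-1}(x^{-1}y)b\in\V$ for some $a,b\in\B(0,r)$. Since the compact set $K_L\cap\{\|z\|=1\}$ misses $\V$, rescaling shows that $\|x^{-1}y\|\le Cr$, where $C$ depends only on $L$.

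Let $F\subset A$, and let radii $r_w\in(0,1]$ be given for $w\in F$. By \cite[2.8.4]{Fed}, among the sets $D(\Phi(w),r_w)$ there is a countable disjoint family $D(x_i,r_i)$ such that each $D(\Phi(w),r_w)$ meets one of its members with $r_w\le2r_i$. Therefore
\begin{equation}\label{eq:cover}
\Phi(F)\subset\bigcup_i\B(x_i,2Cr_i).
\end{equation}
If $O\supset F$ is open in $\W$, we can take the radii arbitrarily small and with $D(\Phi(w),r_w)\subset O$. Then $c\sum r_i^M\le\cL(O)$, and $\cS^M(\Phi(F))\le(2C)^M\cL(O)/c$. This proves (N).

Next let $t>0$, and let $F$ be the set of $w\in E$ with $\limsup_{r\to0}r^{-M}\cL(D(\Phi(w),r)\sm E)>t$. Given an open set $O\supset E$, choose $r_w$ with $D(\Phi(w),r_w)\subset O$ and $\cL(D(\Phi(w),r_w)\sm E)>t\,r_w^M$. Projecting \eqref{eq:cover}, we bound the outer measure of $F$ by $c(2C)^M\cL(O\sm E)/t$. This is arbitrarily small.
\end{proof}

\begin{prop}\label{p:comp}
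Let $\phi|_E$ be intrinsic $L$-Lipschitz and let $w$ be a density point of $E$. Every sequence $r_k\to0$ has a subsequence along which $\phi_{w,r_k}$ converges in measure to an intrinsic $L$-Lipschitz map $\psi:\W\to\V$ with $\psi(0)=0$. Moreover $\sup_{K\cap E_{w,r_k}}|\phi_{w,r_k}-\psi|\to0$ for every compact $K\subset\W$.
\end{prop}

\begin{proof}
The graphs $\Gamma_k$ of $(\phi|_E)_{w,r_k}$ contain $0$ and satisfy $\Gamma_k^{-1}\Gamma_k\subset K_L$. A subsequence converges in the sense of Kuratowski to a closed set $\Gamma$ with the same properties. So $\Gamma$ is the graph of an intrinsic $L$-Lipschitz map $\psi$. Suppose that $\eta_k\in E_{w,r_k}$ converge to $\eta$ along a subsequence. The points of $\Gamma_k$ over $\eta_k$ are bounded, because they lie in $K_L$, and their limit points belong to $\Gamma$. Hence $\eta$ is in the domain of $\psi$, and $\phi_{w,r_k}(\eta_k)\to\psi(\eta)$. By \eqref{eq:fill} every $\eta\in\W$ arises in this way, so $\psi$ is defined and continuous on $\W$. The uniform convergence follows, and with \eqref{eq:fill} it gives convergence in measure.
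\end{proof}

If $\phi$ is countably intrinsic Lipschitz, then Proposition~\ref{p:comp} applies at a.e.\ $w\in A$, with $L$ depending on $w$.

\section{Carath\'eodory measures and Federer density}

Let $d$ be any homogeneous distance. Recall that
\[
\cM_d(B)=\sup_{\ep>0}\ \inf\Big\{\sum_i r(E_i)^M:B\subset\bigcup_iE_i,\ E_i\in\cF_d,\ r(E_i)<\ep\Big\}.
\]
Its null sets depend neither on $d$ nor on the case considered. For $E\in\cF_d$ we denote by $E^\ep$ the concentric ball of radius $r(E)+\ep$ in the spherical case, and the closed $\ep$-neighbourhood of $E$ in the Hausdorff case. Then $E^\ep\in\cF_d$ is a neighbourhood of $E$, and $r(E^\ep)\le r(E)+\ep$.

The \emph{Federer density} of $\mu_\phi$, introduced in \cite{Mag15}, is
\[
\theta(x)=\inf_{\ep>0}\ \sup\Big\{\frac{\mu_\phi(E)}{r(E)^M}:x\in E\in\cF_d,\ r(E)<\ep\Big\}.
\]
It is finite by \eqref{eq:mu}. For rational $a>0$ and $n\in\N$, the set
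\begin{equation}\label{eq:Z}
Z_{a,n}=\{x\in\G:\mu_\phi(E)\le a\,r(E)^M\text{ whenever }x\in E\in\cF_d,\ r(E)<1/n\}
\end{equation}
is closed, as one sees by replacing $E$ with $E^\ep$. Since $\{\theta<t\}=\bigcup_{a<t}\bigcup_nZ_{a,n}$, the function $\theta$ is Borel.

We use the classical density estimates \cite[2.10.17, 2.10.18]{Fed}. If $B$ is Borel and $t>0$, then $\theta<t$ on $B$ implies $\mu_\phi(B)\le t\cM_d(B)$, and $\theta>t$ on $B$ implies $\mu_\phi(B)\ge t\cM_d(B)$. Applying them to the sets $B\cap\{\lambda^i\le\theta<\lambda^{i+1}\}$, $i\in\Z$, and letting $\lambda\to1^+$, one gets the measure-theoretic area formula of \cite{Mag15,LM22} in the form
\begin{equation}\label{eq:mt}
\mu_\phi(B)=\int_B\theta\,d\cM_d\qquad\text{for all Borel sets }B\subset\{\theta>0\}.
\end{equation}

\section{Area formula for intrinsic Lipschitz graphs}

\subsection{Intrinsic Jacobian and partial derivatives}
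The existence of the constant $J(\ell)$ below is proved in \cite{CM}. We give a short argument that also yields \eqref{eq:J}.

\begin{lem}\label{l:jac}
Let $\ell:\W\to\V$ be intrinsically linear, with graph $\T$. There is a linear layer preserving map $\Lambda:\W\to\V$ such that $\T=(I+\Lambda)\W$ and $\Lambda e=\ell(e)^{(s)}$ for $e\in\W\cap V_s$. If
\[
J(\ell)=|(e_1+\Lambda e_1)\wedge\dots\wedge(e_m+\Lambda e_m)|,
\]
then for all Borel sets $E\subset\G$
\begin{equation}\label{eq:lin}
\cH^m_{|\cdot|}(\T\cap E)=J(\ell)\,\mu_\ell(E),\qquad\text{and}\qquad b_d(\ell)=\frac{\gamma_d(\T)}{J(\ell)}.
\end{equation}
\end{lem}

\begin{proof}
The subspace $\T$ is a graded linear complement of $\V$, which gives $\Lambda$. Let $e\in\W\cap V_s$ and $t\le s$. All components of $e$ of degree less than $t$ vanish, so \eqref{eq:BCH} gives
\[
e^{(t)}+\ell(e)^{(t)}=(e\ell(e))^{(t)}\in\T.
\]
For $t=s$ this says $\ell(e)^{(s)}=\Lambda e$. By \eqref{eq:proj} the map $\pi_\W\circ(I+\Lambda)$ is unipotent, while $I+\Lambda$ multiplies $\cH^m_{|\cdot|}$ by $J(\ell)$. This proves the first equality in \eqref{eq:lin}. The second follows by dilation.
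\end{proof}

Thus $J(d\phi_w)$ is the intrinsic Jacobian $J\Phi(w)$ of \cite{CM}. If $\W\perp\V$, it equals $\prod_s\det(I+\Lambda_s^*\Lambda_s)^{1/2}$, where $\Lambda_s=\Lambda|_{\W\cap V_s}$. At an interior point of differentiability we have $\phi_{w,r}(\pm e_i)\to d\phi_w(\pm e_i)$, and hence
\[
\partial_i^\phi\phi(w)=\Lambda e_i=\lim_{t\to0}\frac{\phi_{w,1}(te_i)^{(s_i)}}{t}.
\]

\begin{Remark}\label{r:base}
Let $\T$ be the graph of $\ell$, and let $\pi_\T$ be the projection associated with $(\T,\V)$. Since $\pi_\W=\pi_\W\circ\pi_\T$, formula \eqref{eq:lin} gives $\cH^m_{|\cdot|}(\pi_\T(E))=J(\ell)\cL(\pi_\W(E))$. So if we regard graphs over $\W$ as graphs over $\T$, all the numbers $b_d(\psi)$ are multiplied by the same constant.
\end{Remark}

\subsection{Upper blow-up}

\begin{teo}[Upper blow-up]\label{t:ubu}
If $\phi$ is countably intrinsic Lipschitz, then for a.e.\ $w\in A$
\[
\theta(\Phi(w))=\max_{\psi\in\Tan(\phi,w)}b_d(\psi).
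\]
\end{teo}

\begin{proof}
By Lemma~\ref{l:dens} we may assume that Proposition~\ref{p:comp} applies at $w$, and that $w$ is a density point of each set $\Phi^{-1}(Z_{a,n})$ that contains it. Let $x=\Phi(w)$.

Choose $E_k\in\cF_d$ with $x\in E_k$, $r_k=r(E_k)\to0$ and $\mu_\phi(E_k)/r_k^M\to\theta(x)$. The sets $F_k=\delta_{1/r_k}(x^{-1}E_k)$ lie in $\B_d(0,2)$. Along a subsequence they converge in the Hausdorff distance to some $F\in\cF_d$ with $r(F)=1$, and $\phi_{w,r_k}$ converges in measure to some $\psi\in\Tan(\phi,w)$. For large $k$ we have $F_k\subset F^\ep$. By \eqref{eq:mu} and weak convergence,
\[
\theta(x)=\lim_k\mu_{\phi_{w,r_k}}(F_k)\le\mu_\psi(F^\ep)\le(1+\ep)^Mb_d(\psi).
\]
So $\theta(x)\le b_d(\psi)$ for this $\psi$.

Conversely, let $\psi\in\Tan(\phi,w)$ be the limit along any sequence $r_k\to0$, and let $a>\theta(x)$ be rational. Then $x\in Z_{a,n}$ for some $n$. Let $\phi'$ be the restriction of $\phi$ to $\Phi^{-1}(Z_{a,n})$. By \eqref{eq:Z}, we have $\mu_{\phi'}(E)\le a\,r(E)^M$ for \emph{every} $E\in\cF_d$ with $r(E)<1/n$, since the left side vanishes if $E$ misses $Z_{a,n}$. As $w$ is a density point, $\phi'_{w,r_k}\to\psi$ in measure. Hence for all $E\in\cF_d$ and $\ep>0$
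\[
\mu_\psi(E)\le\liminf_k\mu_{\phi'_{w,r_k}}(E^\ep)\le a\,(r(E)+\ep)^M.
\]
It follows that $b_d(\psi)\le\theta(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:area}]
By Proposition~\ref{p:comp} and Theorem~\ref{t:ubu}, for a.e.\ $w$ the set $\Tan(\phi,w)$ has the stated properties, $\theta(\Phi(w))>0$ and $J_d\Phi(w)=1/\theta(\Phi(w))$. By (N), the set $\Sigma\cap\{\theta=0\}$ is $\cM_d$-null. Now \eqref{eq:mt} gives $\cM_d(B)=\int_B\theta^{-1}d\mu_\phi$, which is \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:diff}]
Under either hypothesis $\phi$ is countably intrinsic Lipschitz, by Proposition~\ref{p:decomp}. At density points of $A$, differentiability implies approximate differentiability. So for a.e.\ $w$ the differential is unique and $\Tan(\phi,w)=\{d\phi_w\}$. By (N), the subgroup $\T_x$ is well defined for $\cM_d$-a.e.\ $x\in\Sigma$. Lemma~\ref{l:jac} gives \eqref{eq:J} and
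\[
J\Phi(w)=\gamma_d(\T_{\Phi(w)})\,J_d\Phi(w)\quad\text{for a.e.\ }w\in A.
\]
Thus \eqref{eq:CM} follows from \eqref{eq:area}, once we know that $J\Phi$ is measurable. Let $f\in C_c(\G)$ be a function of $|y|$ whose integral on $m$-dimensional subspaces is $1$. By \eqref{eq:lin}, for a.e.\ $w$,
\[
\frac1{J\Phi(w)}=\lim_{n\to\infty}n^M\int f\big(\delta_n(\Phi(w)^{-1}y)\big)\,d\mu_\phi(y),
\]
and this is a limit of Borel functions of $w$.
\end{proof}

\section{Two lemmas about almost commutative groups}

We complete $e_1,\dots,e_m$ by a basis $e_{m+1},\dots,e_q$ of $\V$, with $e_l\in V_{s_l}$. In the corresponding coordinates we set
\[
|x|_\infty=\max_l|x_l|,\qquad\rho(x)=\max_l|x_l|^{1/s_l}.
\]

A \emph{contracting sequence} is a sequence of graded Lie brackets $[\cdot,\cdot]_k\to0$ on the graded vector space $\G$, for which $\W$ and $\V$ are subalgebras. We denote the resulting groups by $\G_k$, their products by $*$, and their projections by $\pi^k_\W$ and $\pi^k_\V$. We have
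\[
x*y=x+y+Q^k(x,y),
\]
where the polynomial maps $Q^k$ have bounded degree, coefficients tending to $0$, and no component in $V_1$. On bounded sets, uniformly as $k\to\infty$,
\begin{equation}\label{eq:Qk}
|Q^k(x,y)|\le o(1)|x||y|,\qquad DQ^k\to0,\qquad\pi^k_\W\to P,\qquad\pi^k_\V\to I-P.
\end{equation}

We fix numbers $a_s<0<c_s$, for $s=1,\dots,\iota$, that are linearly independent over $\mathbb Q$ and satisfy
\begin{equation}\label{eq:ac}
c_s+c_t<c_{s+t},\qquad a_s+c_t<a_{s+t}\qquad\text{for }s+t\le\iota.
\end{equation}
A small perturbation of $a_s=s-\iota-1$ and $c_s=s^2/(2\iota^2)$ will do. Let $S_k$ be the linear map that multiplies $\W\cap V_s$ by $k^{a_s}$ and $\V\cap V_s$ by $k^{c_s}$. In what follows
\[
R_k=I+\Lambda_kP,
\]
where $\Lambda_k:\W\to\V$ are linear layer preserving maps with $\Lambda_k\to0$.

\begin{lem}[Contraction]\label{l:contr}
Assume that each $S_kR_k\W$ is a subgroup of $\G$, as happens for $\Lambda_k=0$. Then the pull-backs of the bracket of $\G$ by $S_kR_k$ form a contracting sequence. For every $L>0$ there are $L_k\to0$ such that
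\[
(S_kR_k)^{-1}K_L\subset\{x:\rho(\pi^k_\V(x))\le L_k\,\rho(\pi^k_\W(x))\}.
\]
\end{lem}

\begin{proof}
The pull-back by $S_k$ multiplies each structure constant by a power of $k$. Take two basis vectors of degrees $s$ and $t$. If both lie in $\V$, then so does their bracket, and the exponent is $c_s+c_t-c_{s+t}$. If the first lies in $\W$, then the exponent is at most $a_s+c_t-a_{s+t}$. Both are negative by \eqref{eq:ac}. Since $R_k\to I$ and $S_kR_k\V=\V$, the first claim follows.

By compactness $\rho(x-Px)\le C\rho(Px)$ on $K_L$. The map $S_k^{-1}$ expands $\W$ and contracts $\V$, and $R_k^{-1}=I-\Lambda_kP$. Hence $\rho(x-Px)\le o(1)\rho(Px)$ on $(S_kR_k)^{-1}K_L$. At the points of this cone with $\rho(x)=1$, \eqref{eq:Qk} gives $\rho(\pi^k_\V(x))\to0$ and $\rho(\pi^k_\W(x))\to1$ uniformly. The second claim follows by homogeneity.
\end{proof}

By a \emph{shear} we mean either the identity or one of the finitely many maps
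\begin{equation}\label{eq:shear}
\Theta x=x-\kappa x_je_i,\qquad i\le m<j,\quad s_j\le s_i,\quad\kappa=\pm\tfrac12.
\end{equation}
Note that $\Theta$ does not commute with dilations when $s_j<s_i$.

\begin{lem}[Sheared boxes]\label{l:box}
Consider a contracting sequence and a shear $\Theta$. For large $k$, the set
\[
C_k=\{x:|\Theta R_kx|_\infty\le1\}
\]
is the closed unit ball of a homogeneous distance $d=d_{k,\Theta}$ on $\G_k$, and
\begin{equation}\label{eq:norm}
d(0,x)\le\max\{1,|\Theta R_kx|_\infty\}.
\end{equation}
For the zero map from $\W$ to $\V$ we have $b_d(0)=\cL(D_k)$, where $D_k=\W\cap C_k$ in the spherical case. In the Hausdorff case the same holds for some compact set $D_k\subset\W$ with $0\in D_k$ and $\diam D_k\le2$.
\end{lem}

\begin{proof}
Let $0\le t\le1$. For $\Theta$ as in \eqref{eq:shear} we have
\[
(\Theta\delta_tx)_i=t^{s_i}(\Theta x)_i-\kappa(t^{s_j}-t^{s_i})(\Theta x)_j,
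\]
whose modulus is at most $\frac12(t^{s_i}+t^{s_j})|\Theta x|_\infty$. As $R_k$ commutes with dilations, for every shear we get
\begin{equation}\label{eq:dil}
|(\Theta R_k\delta_tx)_l|\le|\Theta R_kx|_\infty\cdot
\begin{cases}t&\text{if }s_l=1,\\ (t+t^2)/2&\text{if }s_l\ge2.\end{cases}
\end{equation}
Let $x,y\in C_k$. The vector $\Theta R_kQ^k(\delta_tx,\delta_{1-t}y)$ has no component in $V_1$, and its size is $o(1)t(1-t)$ by \eqref{eq:Qk}. So the coordinates of $\Theta R_k(\delta_tx*\delta_{1-t}y)$ are bounded by $1$ in degree one, and by $1-t(1-t)+o(1)t(1-t)$ in higher degree. Thus for large $k$
\[
\delta_tC_k*\delta_{1-t}C_k\subset C_k\qquad\text{for all }t\in[0,1].
\]
As in \cite{HS90}, this says that $\inf\{r>0:\delta_{1/r}x\in C_k\}$ is subadditive. Since $C_k$ is a compact symmetric neighbourhood of $0$, this function is a homogeneous norm with unit ball $C_k$. Estimate \eqref{eq:norm} follows from \eqref{eq:dil}.

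In the spherical case $b_d(0)=\sup_z\cL(\W\cap(z*C_k))$. The set $\W\cap(z*C_k)$ lies in the preimage of $[-1,1]^m$ under
\[
\W\ni w\mapsto P\Theta R_k(z^{-1}*w),
\]
and equals this preimage when $z=0$ and $k$ is large. By \eqref{eq:BCH} and $s_j\le s_i$, this map is triangular with respect to the layers. Its diagonal blocks are linear, close to the identity, and independent of $z$. So the measure of the preimage does not depend on $z$, and the supremum is attained at $z=0$.

In the Hausdorff case, $b_d(0)$ is the supremum of $\cL(D)$ over compact sets $D\subset\W$ with $0\in D$ and $\diam D\le2$. It is attained, by Blaschke's selection theorem and the upper semicontinuity of $\cL$.
\end{proof}

\section{Converse of the area formula}

\subsection{Linearization}
The following proposition is the central step.

\begin{prop}\label{p:lin}
Consider a contracting sequence, maps $R_k$ as above, and $L_k\to0$. For each $k$ let $\cX_k$ be a nonempty family of maps $\chi:\W\to\V$ with $\chi(0)=0$, whose graphs $\Gamma$ in $\G_k$ satisfy
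\[
\rho(\pi^k_\V(y))\le L_k\,\rho(\pi^k_\W(y))\quad\text{for all }y\in\Gamma^{-1}*\Gamma.
\]
Assume that there are numbers $\lambda_k$ such that
\begin{equation}\label{eq:hyp}
\sup_{\chi\in\cX_k}b_d(\chi)=\lambda_k\,b_d(0)\qquad\text{for }d=d_{k,\Theta}\text{ and all shears }\Theta.
\end{equation}
Then $\cX_k=\{0\}$ for all large $k$.
\end{prop}

\begin{proof}
Suppose that $\cX_k\ne\{0\}$ along a subsequence. We add to $\cX_k$ all the rescaled maps $\chi_{w,r}$, which does not affect the hypotheses. Set
\[
\ep_k=\sup\{|\chi(w)|_\infty:\chi\in\cX_k,\ \rho(w)\le1\}.
\]
Then $0<\ep_k\le L_k$ for large $k$. By dilation invariance,
\begin{equation}\label{eq:height}
|\chi_j(w)|\le\ep_k\,\rho(w)^{s_j}\qquad\text{for }\chi\in\cX_k,\ w\in\W,\ j>m.
\end{equation}
From \eqref{eq:Qk} we obtain two expansions:
\begin{gather}
w*\chi(w)=w+\chi(w)+o(\ep_k),\label{eq:E1}\\
(x+y)^{-1}*(x'+y')=x^{-1}*x'+y'-y+o(\ep_k)\quad\text{if }y,y'=O(\ep_k).\label{eq:E2}
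\end{gather}
They are uniform for $\chi\in\cX_k$ and for $w,x,x'$ in bounded sets. The products $x^{-1}*x'$ have to be kept exact, because $\ep_k$ may be much smaller than the brackets.

\smallskip
\emph{Step 1: the normalized heights have a nonzero limit.}
Choose $\chi^k\in\cX_k$ with $|\chi^k(w_k)|_\infty\ge\ep_k/2$ for some $w_k$ with $\rho(w_k)\le1$. Put $u^k=\chi^k/\ep_k$ and $X_k(w)=w*\chi^k(w)$. For bounded $w,w'$,
\[
X_k(w)^{-1}*X_k(w')=w^{-1}*w'+\ep_k\big(u^k(w')-u^k(w)\big)+o(\ep_k).
\]
The left side lies on the graph of some $\chi\in\cX_k$. So it equals $\xi+\chi(\xi)+o(\ep_k)$ for a bounded $\xi\in\W$. Since $w^{-1}*w'\in\W$, comparing the components in $\W\oplus\V$ gives
\[
\xi=w'-w+o(1),\qquad u^k(w')-u^k(w)=\chi(\xi)/\ep_k+o(1).
\]
By \eqref{eq:height}, $|u^k_j(w')-u^k_j(w)|\le\rho(w'-w)^{s_j}+o(1)$, uniformly on bounded sets. The maps $u^k$ are continuous, so they are locally equicontinuous. A subsequence converges locally uniformly to a map $u:\W\to\V$ with
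\begin{equation}\label{eq:u}
u(0)=0,\qquad u\not\equiv0,\qquad|u_j(w')-u_j(w)|\le\rho(w'-w)^{s_j}.
\end{equation}
We shall reach a contradiction by proving that $\partial_iu_j=0$ in the sense of distributions, for all $i\le m<j$. If $s_j>s_i$, this follows from \eqref{eq:u}, which gives $|u_j(w+te_i)-u_j(w)|\le|t|^{s_j/s_i}$.

\smallskip
\emph{Step 2: $\lambda_k\le1+o(\ep_k)$.}
Take $\Theta=I$. Then $d(0,y)=\rho(R_ky)\ge\rho(Py)$, with equality for $y\in\W$ and large $k$. By the invariance of $\cX_k$, it suffices to estimate $\mu_\chi(E)$ for $\chi\in\cX_k$ and $0\in E\in\cF_d$ with $r(E)=1$. The compact set $H=\{w:w*\chi(w)\in E\}$ lies in a fixed bounded set.

In the spherical case $E=\B_d(z,1)$ with $z$ bounded. By \eqref{eq:E1} and \eqref{eq:E2},
\[
|P(z^{-1}*w)|_\infty\le1+o(\ep_k)\quad\text{for }w\in H.
\]
The map $w\mapsto P(z^{-1}*w)$ is unipotent, and $b_d(0)=2^m$. In the Hausdorff case the same expansions give $\rho(w^{-1}*w')\le2+o(\ep_k)$ for $w,w'\in H$, that is, $\diam H\le2+o(\ep_k)$. In both cases $\mu_\chi(E)=\cL(H)\le(1+o(\ep_k))\,b_d(0)$, as required.

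\smallskip
\emph{Step 3: comparison with a sheared box.}
Fix $i,j,\kappa,\Theta$ as in \eqref{eq:shear}. Let $d=d_{k,\Theta}$, and let $D_k$ be given by Lemma~\ref{l:box}. These sets are uniformly bounded. Fix $g\in C_c^\infty(\W)$ with $g\ge0$. Let $K\subset\W$ be a compact set that contains $\spt g$ and $(\spt g)*\delta_rD_k$ for all $r\le1$ and all large $k$.

Fix $r\in(0,1)$. Put $t=r$ in the spherical case and $t=2r$ in the Hausdorff case. Define
\[
\kappa'=\kappa\,t^{s_i-s_j},\qquad F_k(w)=w-\kappa'\ep_ku_j^k(w)e_i\in\W.
\]
We claim that, uniformly for $z\in\spt g$,
\begin{equation}\label{eq:comp}
\cL(H_z)\le(1+o(\ep_k))\,\cL(\delta_rD_k),\qquad\text{where }H_z=\{w\in K:F_k(w)\in z*\delta_rD_k\}.
\end{equation}

For $v\in\V$ write $\hat v=v+\kappa'v_je_i$, so that $\Theta\delta_{1/t}\hat v=\delta_{1/t}v\in\V$. Suppose that
\begin{equation}\label{eq:y}
y=\xi+\ep_k\hat v+o(\ep_k),\qquad\xi\in\W,\quad d(0,\xi)\le t,\quad v\in\V\text{ bounded}.
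\end{equation}
Since $R_k\to I$, we have
\[
\Theta R_k\delta_{1/t}y=\Theta R_k\delta_{1/t}\xi+\ep_k\delta_{1/t}v+o(\ep_k).
\]
The first $m$ coordinates of this vector are bounded by $1+o(\ep_k)$, and the others tend to $0$. By \eqref{eq:norm}, condition \eqref{eq:y} therefore implies $d(0,y)\le t+o(\ep_k)$.

Now \eqref{eq:E1} reads $X_k(w)=F_k(w)+\ep_k\widehat{u^k(w)}+o(\ep_k)$. Let $w,w'\in H_z$. In the spherical case, by \eqref{eq:E2}, the point $y=z^{-1}*X_k(w)$ satisfies \eqref{eq:y} with $\xi=z^{-1}*F_k(w)$ and $v=u^k(w)$. Hence $X_k(H_z)\subset\B_d(z,r+o(\ep_k))$. In the Hausdorff case, the point $y=X_k(w)^{-1}*X_k(w')$ satisfies \eqref{eq:y} with $\xi=F_k(w)^{-1}*F_k(w')$ and $v=u^k(w')-u^k(w)$. Hence $\diam X_k(H_z)\le2r+o(\ep_k)$. In both cases \eqref{eq:hyp} gives
\[
\cL(H_z)\le b_d(\chi^k)\,(r+o(\ep_k))^M\le\lambda_k\,\cL(D_k)\,(r+o(\ep_k))^M.
\]
Together with Step 2, this proves \eqref{eq:comp}.

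\smallskip
\emph{Step 4: averaging.}
The measure $\cL$ is invariant under inversion and under left and right translations of $(\W,*)$. So we can define
\[
h_k(w)=\frac1{\cL(\delta_rD_k)}\int_\W g(z)\,1_{\delta_rD_k}(z^{-1}*w)\,d\cL(z)
=\frac1{\cL(\delta_rD_k)}\int_{\delta_rD_k}g(w*\xi^{-1})\,d\cL(\xi).
\]
By the first expression, $h_k$ is supported in $K$ and $\int h_k=\int g$. By the second, the functions $h_k$ are bounded in $C^2$, and
\begin{equation}\label{eq:hk}
\limsup_k\ \sup_\W|\partial_ih_k-\partial_ig|\le Cr,
\end{equation}
with $C$ independent of $r$. We multiply \eqref{eq:comp} by $g(z)$ and integrate in $z$, getting
\[
\int_Kh_k(F_k(w))\,d\cL(w)\le\int_Kh_k(w)\,d\cL(w)+o(\ep_k).
\]
Taylor's formula gives $h_k\circ F_k=h_k-\kappa'\ep_ku_j^k\,\partial_ih_k+O(\ep_k^2)$ on $K$. After dividing by $t^{s_i-s_j}\ep_k$, we find
\[
-\kappa\int_Ku^k_j\,\partial_ih_k\,d\cL\le o(1).
\]
We let $k\to\infty$ and then $r\to0$. By \eqref{eq:hk} we obtain $-\kappa\int u_j\,\partial_ig\,d\cL\le0$. This holds for both signs of $\kappa$ and for every nonnegative test function $g$. So $\partial_iu_j=0$ also when $s_j\le s_i$. Hence $u$ is constant, which contradicts \eqref{eq:u}.
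\end{proof}

\subsection{Rigidity of homogeneous subgroups}
We now return to the fixed group $\G$.

\begin{teo}[Rigidity]\label{t:rigid}
For every $L>0$ there is a finite set $\cD_L$ of homogeneous distances on $\G$ with the following property. Let $\T$ be a homogeneous subgroup, and let $\cX$ be a nonempty family of intrinsic $L$-Lipschitz maps $\psi:\W\to\V$ with $\psi(0)=0$. If the quotient
\begin{equation}\label{eq:quot}
\frac{\sup_{\psi\in\cX}b_d(\psi)}{\gamma_d(\T)}
\end{equation}
is the same for all $d\in\cD_L$, then $\cX$ consists of a single map, whose graph is $\T$.
\end{teo}

\begin{proof}
The homogeneous subgroups form a closed, hence compact, subset of the disjoint union of the Grassmannians of $\G$. So it suffices to find, for each homogeneous subgroup $\T_0$, a finite set of distances that works for all $\T$ in a neighbourhood of $\T_0$. By Lemmas~\ref{l:contr} and~\ref{l:box} with $R_k=I$, for large $k$ the sets
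\begin{equation}\label{eq:balls}
S_k\{x:|\Theta x|_\infty\le1\},\qquad\Theta\text{ a shear},
\end{equation}
are unit balls of homogeneous distances on $\G$.

\smallskip
\emph{Case 1: $\T_0$ is not complementary to $\V$.}
Let $d_k$ be the distance \eqref{eq:balls} with $\Theta=I$. For $\T$ of dimension $n$ put $v_k(\T)=\cH^n_{|\cdot|}(\T\cap\B_{d_k}(0,1))$. The ball is a convex neighbourhood of $0$, so $v_k$ is continuous. A set $E$ with $r(E)\le1$ that meets $\T$ lies in a ball of radius $2$ centered on $\T$. Hence
\[
v_k(\T)\le\gamma_{d_k}(\T)\le2^Qv_k(\T).
\]
Next, pull back the graph of $\psi\in\cX$ to $\G_k$, where the norm is $\rho$. There the constant \eqref{eq:b} is at most $\cL(\pi^k_\W(\{\rho\le2\}))$, which is bounded by \eqref{eq:Qk}. It is at least $\cL(\W\cap\{\rho\le1/2\})$ as soon as $L_k\le1$. Returning to $\G$, we see that $b_{d_k}(\psi)$ is comparable to $v_k(\W)$. Thus for $d=d_k$ the quotient \eqref{eq:quot} is comparable to $v_k(\W)/v_k(\T)$, with constants independent of $\T$, of $\cX$ and of large $k$.

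Let $p_s=\dim(\T_0\cap\V\cap V_s)$, and let $T_s'$ be a complement of this space in $\T_0\cap V_s$, of dimension $n_s$. The projection $P$ is injective on $T'_s$, and $a_s<c_s$. So the section of the unit ball of $d_k$ by $\T_0\cap V_s$ is comparable to the product of a ball of radius $k^{a_s}$ in $T_s'$ and a ball of radius $k^{c_s}$ in $\T_0\cap\V\cap V_s$. Therefore $v_k(\T_0)/v_k(\W)$ is comparable to $k^e$, where
\[
e=\sum_s\Big(a_s\big(n_s-\dim(\W\cap V_s)\big)+c_sp_s\Big).
\]
If $e$ were zero, rational independence would give $\T_0\oplus\V=\G$. So $v_k(\T_0)/v_k(\W)$ tends to $0$ or to $+\infty$. We can thus fix $k$ and $k'$ such that \eqref{eq:quot} takes different values for $d_k$ and $d_{k'}$, for all $\cX$ and all $\T$ near $\T_0$. With these two distances the hypothesis is never satisfied near $\T_0$.

\smallskip
\emph{Case 2: $\T_0$ is complementary to $\V$.}
By Remark~\ref{r:base} we may assume that $\W=\T_0$, at the cost of changing $L$. We claim that for some $k$ the distances \eqref{eq:balls} work in some neighbourhood of $\W$. Otherwise, for each large $k$ there is a counterexample $(\T_k,\cX'_k)$ with $\T_k$ so close to $\W$ that
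\[
\T_k=S_kR_k\W,\qquad R_k=I+\Lambda_kP,\qquad|\Lambda_k|\le1/k.
\]
We pull everything back by $S_kR_k$, using Lemma~\ref{l:contr}. The subgroup $\T_k$ becomes $\W$, and the distances become $d_{k,\Theta}$. The graphs of the maps in $\cX'_k$ meet each left coset of $\V$ exactly once. So they become the graphs of a family $\cX_k\neq\{0\}$ that satisfies the cone condition of Proposition~\ref{p:lin}. By Remark~\ref{r:base}, applied to $\T_k$, and the linearity of $S_kR_k$, the quotient \eqref{eq:quot} changes by a factor independent of $d$. Since $\gamma_d(\W)=b_d(0)$, hypothesis \eqref{eq:hyp} holds. This contradicts Proposition~\ref{p:lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Theorem~\ref{t:diff} and Lemma~\ref{l:dens} show that (i) implies (ii), for all homogeneous distances. Assume (ii), with $\cD_L$ given by Theorem~\ref{t:rigid}. By Theorem~\ref{t:area}, for a.e.\ $w\in A$ and all $d\in\cD_L$,
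\[
\frac{\max_{\psi\in\Tan(\phi,w)}b_d(\psi)}{\gamma_d(\T_{\Phi(w)})}=\frac1{\omega(w)}.
\]
We may assume that $w$ is a density point of $A$. By Proposition~\ref{p:comp}, Theorem~\ref{t:rigid} applies to $\cX=\Tan(\phi,w)$. So this family consists of a single map $\ell$, with graph $\T_{\Phi(w)}$. By Proposition~\ref{p:comp} again, $\sup_{K\cap A_{w,r}}|\phi_{w,r}-\ell|\to0$ as $r\to0$ for all compact $K\subset\W$. Thus $\phi$ is intrinsically differentiable at $w$, and $\omega(w)=J(\ell)$ by \eqref{eq:lin}.

If $\phi$ is countably intrinsic Lipschitz, we use the countable set of distances $\bigcup_{L\in\N}\cD_L$. The same argument, at density points of the Lipschitz pieces, gives $\phi_{w,r}\to\ell$ in measure.
\end{proof}

\section{Applications to nowhere differentiable graphs}\label{s:ex}

\subsection{An explicit area}
We consider a graph of the type introduced in \cite{JNGV21}. Let $\G=\mathbb H^1\times\R$, with coordinates $(x,y,z,t)$ of degrees $1,1,1,2$ and product
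\[
(x,y,z,t)(x',y',z',t')=\big(x+x',y+y',z+z',t+t'+\tfrac12(xy'-yx')\big).
\]
Let $\W=\{x=z=0\}$ and $\V=\{y=t=0\}$, so that $M=3$. The set
\[
C=\{|x|\le1,\ |y|\le1,\ |z|\le1,\ |t-z/2|\le1\}
\]
is the unit ball of a homogeneous distance $d$. Indeed, the proof of Lemma~\ref{l:box} applies, since the quadratic term of the product is at most $s(1-s)$ on $\delta_sC\times\delta_{1-s}C$. Let $\tau(t)=\operatorname{dist}(t,2\Z)$ and $\lambda_n=1/n!$, and define
\[
u(t)=\frac13\sum_{n\ge1}\lambda_n\,\tau(t/\lambda_n^2),\qquad\phi(0,y,0,t)=(0,0,u(t),0).
\]

\begin{prop}\label{p:ex1}
The map $\phi$ is intrinsic Lipschitz and nowhere intrinsically differentiable. For every Borel set $E\subset\W$, and for the graph map $\Psi$ of any blow-up of $\phi$, the spherical measure of $d$ satisfies
\[
\cS^3(\Phi(E))=\tfrac29\,\cL(E),\qquad\cS^3(\Psi(E))=\tfrac14\,\cL(E).
\]
\end{prop}

\begin{proof}
The graph lies in the commutative subgroup $\{x=0\}$. So the rescaled maps are given by the functions $(u(t_0+r^2t)-u(t_0))/r$. The $n$-th term of the series contributes at most $\min\{|t|r/\lambda_n,\lambda_n/r\}$ to this function. For $|t|=1$ these bounds have a uniformly bounded sum. Hence $u$ is $\frac12$-H\"older continuous and $\phi$ is intrinsic Lipschitz.

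As $r\to0$, the sum of all terms except the one with the smallest $|\log(\lambda_n/r)|$ tends to $0$ locally uniformly. So every blow-up $\psi$ is given either by $f=0$ or by
\[
f(t)=\tfrac\lambda3\big(\tau(a+t/\lambda^2)-\tau(a)\big),\qquad a\in\R,\ \lambda>0.
\]
At every point one of the latter occurs, along a subsequence of $r=\lambda_n$. It is not intrinsically linear, so $\phi$ is nowhere differentiable.

All these functions and their rescalings satisfy $|f(t)-f(t')|\le\frac13|t-t'|^{1/2}$. A ball of radius $1$ meets $\{x=0\}$ in a subset of $\{|y-y_0|\le1,\ |t-z/2-c(y)|\le1\}$, for some affine function $c$. Two points of the graph of $\psi$ in this ball, with the same $y$, thus satisfy $|t-t'|\le2+\frac16|t-t'|^{1/2}$. This means $|t-t'|\le9/4$. Therefore $b_d(\psi)\le9/2$. In the same way $\gamma_d(\W)=4$.

If $f\ne0$, then after a translation and a dilation we have $f(t)=2t/9$ for $|t|\le9/8$. The part of the graph over $\{|y|\le1,\ |t|\le9/8\}$ then lies in $C$, so $b_d(\psi)=9/2$. Theorem~\ref{t:area} gives the first formula. Finally, each $f$ is Lipschitz in the Euclidean sense. So $\psi$ is everywhere intrinsically differentiable with zero differential, and Theorem~\ref{t:diff} gives the second formula.
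\end{proof}

\subsection{Necessity of the Lipschitz assumption}
Let $\G=\R^2$ with the Euclidean dilations, so that the homogeneous distances are given by the norms. Let $\W$ and $\V$ be the coordinate axes.

\begin{prop}\label{p:ex2}
There is a nowhere approximately differentiable Borel function $\phi:\R\to\R$ that satisfies the formula in {\rm(ii)} of Theorem~\ref{t:conv} for every norm, with $\omega=1$ and $\T_x=\W$.
\end{prop}

\begin{proof}
Let $\lambda_n=2^{-n^3}$ and $\ep_n=n!\,\lambda_n$, so that $\sum_{k>n}\ep_k=o(\lambda_n)$. Let $\chi_n$ be the characteristic function of $\lambda_n(\Z+[0,\frac12))$, and put $\phi=\sum_{n\ge1}\ep_n\chi_n$. Set $h_n=1/(2\,n!)$. For every $t$ and large $n$ we have
\[
|\phi_{t,\ep_n}(\eta+h_n)-\phi_{t,\ep_n}(\eta)|\ge\tfrac12
\]
for all $\eta\in[0,1]$ outside an interval of length $h_n$. So $\phi_{t,\ep_n}$ does not converge in measure to a continuous function, and $\phi$ is not approximately differentiable at $t$.

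Let $N$ be a norm. By scaling we may assume $N(1,0)=1$, so that $\gamma_d(\W)=2$. By \eqref{eq:mt} it suffices to prove $\theta(\Phi(t))=2$ when $t$ is not a dyadic rational. On the half-open dyadic interval of length $\lambda_n/2$ that contains $t$, the oscillation of $\phi$ is $o(\lambda_n)$. This gives $\theta(\Phi(t))\ge2$.

Given $\ep>0$, the Hahn--Banach theorem and an approximation provide a rational number $a$ with $|s+az|\le(1+\ep)N(s,z)$ on $\R^2$. Choose $n_0$ such that $a\,n!\in\Z$ for $n\ge n_0$. For these $n$, the map $g_n(s)=s+a\ep_n\chi_n(s)$ is a measure preserving bijection, and $\chi_k\circ g_n=\chi_k$ for $k\ge n$. Hence $g_n\circ\dots\circ g_{n_0}$ converges uniformly to
\[
g(s)=s+a\sum_{n\ge n_0}\ep_n\chi_n(s),
\]
and $\cL(g^{-1}(I))\le\cL(I)$ for every interval $I$. Near $t$, the function $s+a\phi(s)$ differs from $g(s)$ by a constant. Thus, if $E\in\cF_d$ is small and contains $\Phi(t)$, then $g$ maps $\Phi^{-1}(E)$ into an interval of length $2(1+\ep)r(E)$. We conclude that $\theta(\Phi(t))\le2(1+\ep)$.
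\end{proof}

\begin{thebibliography}{99}

\bibitem{AM21} G. Antonelli, A. Merlo, \emph{Intrinsically Lipschitz functions with normal target in Carnot groups}, Ann. Fenn. Math. 46 (2021); arXiv:2006.02782.

\bibitem{AM22} G. Antonelli, A. Merlo, \emph{On rectifiable measures in Carnot groups: representation}, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2104.00335.

\bibitem{CM} F. Corni, V. Magnani, \emph{Area of intrinsic graphs in homogeneous groups}, arXiv:2311.06638.

\bibitem{DMPVZ} M. Di Marco, A. Pinamonti, D. Vittone, K. Zambanini, \emph{Stepanov differentiability theorem for intrinsic graphs in Heisenberg groups}, arXiv:2410.01526.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FMS14} B. Franchi, M. Marchi, R. Serapioni, \emph{Differentiability and approximate differentiability for intrinsic Lipschitz functions in Carnot groups and a Rademacher theorem}, Anal. Geom. Metr. Spaces 2 (2014), 258--281.

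\bibitem{FS16} B. Franchi, R. Serapioni, \emph{Intrinsic Lipschitz graphs within Carnot groups}, J. Geom. Anal. 26 (2016), 1946--1994.

\bibitem{FSSC03} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{On the structure of finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. 13 (2003), 421--466.

\bibitem{FSSC06} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{Intrinsic Lipschitz graphs in Heisenberg groups}, J. Nonlinear Convex Anal. 7 (2006), 423--441.

\bibitem{HS90} W. Hebisch, A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. 96 (1990), 231--236.

\bibitem{JM23} A. Julia, A. Merlo, \emph{On sets with unit Hausdorff density in homogeneous groups}, Forum Math. Sigma 11 (2023).

\bibitem{JNGV21} A. Julia, S. Nicolussi Golo, D. Vittone, \emph{Nowhere differentiable intrinsic Lipschitz graphs}, Bull. Lond. Math. Soc. 53 (2021); arXiv:2101.02985.

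\bibitem{JNGV22} A. Julia, S. Nicolussi Golo, D. Vittone, \emph{Area of intrinsic graphs and coarea formula in Carnot groups}, Math. Z. 301 (2022); arXiv:2004.02520.

\bibitem{LM22} G. M. Leccese, V. Magnani, \emph{A study of measure-theoretic area formulas}, Ann. Mat. Pura Appl. 201 (2022); arXiv:2012.12349.

\bibitem{Mag15} V. Magnani, \emph{On a measure-theoretic area formula}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015); arXiv:1401.2536.

\bibitem{Mat05} P. Mattila, \emph{Measures with unique tangent measures in metric groups}, Math. Scand. 97 (2005), 298--308.

\bibitem{Pre87} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987), 537--643.

\bibitem{Vit22} D. Vittone, \emph{Lipschitz graphs and currents in Heisenberg groups}, Forum Math. Sigma 10 (2022); arXiv:2007.14286.

\end{thebibliography}

\end{document}
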